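\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-1}
\def\e{\mathrm e}
\def\i{\mathrm i}
\def\S{\mathcal S}
\def\P{\mathcal P}
\def\L{\mathcal L}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}[1][Proof]{\par\noindent\emph{#1.} }{\hfill$\square$\par}

\begin{document}

\title{Perfect passbands and the quarter bound in controlled quantum graph filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We design two quantum graph filters whose cutoff is set by external potentials
on side lines. Their passband transmission is one, or arbitrarily close to one,
whereas the known flat-passband filters of this kind reach $1/4$. The first has
a fixed F\"ul\"op--Tsutsui vertex and supersymmetric partner potentials on its
side lines, and is exactly transparent below every cutoff. The second uses a
single constant control potential and approximates the ideal low-pass filter
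over any prescribed tuning range, with a number of controlling lines of optimal
order. Its ripple cannot be removed: on any finite graph controlled by one
constant potential, a tunable and exactly flat passband has height at most $1/4$.
\end{abstract}

\maketitle

Quantum graphs provide solvable models of single-electron devices~\cite{BK13},
and spectral filters are among the simplest of these~\cite{CET09}. Turek and
Cheon~\cite{TC12} found that a filter can be tuned from outside, by a constant
potential $U$ on a line that is neither the input nor the output. Their
four-line ``sluice-gate'' transmits all energies below $U$ with the same
probability, $1/4$. The idea was extended to several controlling lines and to
attached compact graphs~\cite{TC13a,TC13b}. Turek~\cite{Tu17} then studied flat
passbands systematically, and for vertex couplings of rank two with any number
of side lines he found the maximum to be $1/4$ again. More recent work treats
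arrays of resonators~\cite{BGH26} and angular filters with prescribed
profiles~\cite{La26}, which are not tuned by a side-line potential.

A gate that loses three quarters of the particles when open is of limited use,
especially since cascading such gates to sharpen the cutoff multiplies the
losses. We know of no flat-passband design of this type that does better, and of
no bound valid for all couplings or for graphs with internal edges.

In this paper we determine when the loss can be avoided. The sluice-gate has
three properties: its passband is exactly flat, it is tunable with the vertex
held fixed, and it is controlled by one constant potential. We prove that on any
finite graph these three together force a transmission of at most $1/4$
(Theorem~\ref{t2}). If any one of them is relaxed, the transmission can be
raised to one or arbitrarily close to it. Position-dependent control potentials
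give exactly one for all $U$ (Theorem~\ref{t1}). A vertex matched to a single
$U$ gives exactly one with constant potentials. Finally, an arbitrarily small
ripple permits a nearly ideal tunable filter with a fixed vertex and a single
constant potential (Theorem~\ref{t3}).

\medskip

We set $\hbar=2m=1$ and write the energy as $k^2$. Line 1 is the input, line 2
is the output, and $\P(k;U)=|\S_{21}|^2$. A \emph{drain} is a further half-line
without potential. On a half-line with potential $U$ the outgoing or decaying
wave is $\e^{\i qx}$, where $q=\sqrt{k^2-U}$ is positive above the threshold and
positive imaginary below it. We put
\begin{equation}
\xi=\frac qk,\qquad w=\frac{1-\xi}{1+\xi}.
\end{equation}

By an \emph{arm} we mean any structure attached through one line, with $x$
growing into it. Let $\psi$ be its solution with no waves incoming from its own
half-lines. The impedance and the reflection amplitude of the arm are
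\begin{equation}
z=\frac{\i k\psi(0)}{\psi'(0)},\qquad r=\frac{z-1}{z+1}.
\end{equation}
A drain has $z=1$, and a half-line with potential $U$ has $z=1/\xi$ and $r=w$. A
\emph{stub}, that is, a free edge of length $L$, has $z=\i\cot kL$ if its far
end is Neumann and $z=-\i\tan kL$ if it is Dirichlet.

A F\"ul\"op--Tsutsui (FT) coupling~\cite{FT00} is a condition $\Psi(0)\in\L$,
$\Psi'(0)\in\L^\perp$ on the values and outward derivatives at a vertex, where
$\L$ is a subspace. We use three of them.
\begin{itemize}
\item The \emph{transformer} $\psi(0-)=\sqrt\gamma\,\psi(0+)$,
$\psi'(0-)=\psi'(0+)/\sqrt\gamma$ multiplies an impedance by $\gamma>0$.
\item The \emph{series junction} $\psi=\psi_a+\psi_b$, $\psi'=\psi_a'=\psi_b'$
adds the impedances of two arms.
\item The \emph{hybrid} is the sluice-gate vertex of~\cite{TC12},
\begin{equation}\label{hyb}
\psi_{3,4}(0)=\frac{\psi_1(0)\pm\psi_2(0)}{\sqrt2},\qquad
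\psi'_{3,4}(0)=-\frac{\psi'_1(0)\pm\psi'_2(0)}{\sqrt2}.
\end{equation}
\end{itemize}
The hybrid passes the even combination of lines 1 and 2 into arm 3 and the odd
one into arm 4. Hence
\begin{equation}\label{S}
\S_{11}=\S_{22}=\frac{r_3+r_4}2,\qquad \S_{21}=\S_{12}=\frac{r_3-r_4}2 .
\end{equation}
The device of~\cite{TC12} has $r_3=w$ and $r_4=0$, so that $\P=|w|^2/4$. If
instead $z_3z_4=1$, then $r_4=-r_3$, there is no reflection, and $\S_{21}=r_3$.
This is the principle of the constant-resistance lattice of circuit
theory~\cite{Zo28,MB10}. Our task is to maintain $z_3z_4=1$ while $U$ varies.

FT vertices joined by lines of zero length form a single FT vertex. Indeed,
joining the ends $a,b$ imposes $\psi_a=\psi_b$ and $\psi_a'=-\psi_b'$. The
remaining values then range over the projection $\L'$ of
$\L\cap(e_a-e_b)^\perp$. A vector $v$ is orthogonal to $\L'$ exactly when
$(v,0,0)\in\L^\perp+\mathbb C(e_a-e_b)$, and this is the condition on the
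remaining derivatives. All the networks constructed below are therefore star
graphs.

We also need a simple form of Newman's estimate~\cite{Ne64}. For $0<A\le B$, let
the \emph{dyadic list} $\{x_j\}$ for $[A,B]$ consist of the numbers $2^{-l}B$,
$0\le l\le\lceil\log_2(B/A)\rceil$, each repeated $\nu$ times. Every
$x\in[A,B]$ is within a factor $\sqrt2$ of one of them, and
$(\sqrt2-1)/(\sqrt2+1)<1/5$. Thus
\begin{equation}\label{dy}
\prod_j\left|\frac{x_j-x}{x_j+x}\right|\le5^{-\nu}\qquad\text{for }A\le x\le B .
\end{equation}

\medskip

Our first device replaces the drain of the sluice-gate by the supersymmetric
partner of its controlling line.

\begin{theorem}\label{t1}
For any $\gamma_1,\dots,\gamma_M>0$ there is an FT coupling of $2M+2$
half-lines, independent of $U$, with the following property. Put the potential
$U$ on $M$ of the side lines and $U[1-2\,\mathrm{sech}^2(\sqrt U x)]$ on the
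other $M$. Then, for all $U>0$ and $k>0$, we have $\S_{11}=0$ and
\begin{equation}\label{P1}
\P(k;U)=\begin{cases}
1&\text{for }k\le\sqrt U,\\[2pt]
\displaystyle\prod_{j=1}^M\left(\frac{\gamma_j-\xi}{\gamma_j+\xi}\right)^2
&\text{for }k>\sqrt U.
\end{cases}
\end{equation}
\end{theorem}

\begin{pf}
We use the Darboux transformation~\cite{CKS95}. Let $W$ be a smooth real
function with $W(0)=0$. Put the potential $W^2+W'$ on line 3 and $W^2-W'$ on
line 4. If $\psi_3$ solves the equation on line 3, then $\psi_4=W\psi_3-\psi_3'$
satisfies
\[
\psi_4'=k^2\psi_3-W\psi_4,\qquad \psi_4''=(W^2-W'-k^2)\psi_4 ,
\]
so it solves the equation on line 4. At the vertex, $\psi_4(0)=-\psi_3'(0)$ and
$\psi_4'(0)=k^2\psi_3(0)$.

The choice $W=\sqrt U\tanh(\sqrt Ux)$ gives the two potentials of the theorem,
with $\psi_3=\e^{\i qx}$ and $\psi_4=(W-\i q)\e^{\i qx}$. Both waves are outgoing
or decaying, so $z_3=1/\xi$ and $z_4=\xi$. Insert transformers with ratios
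$\gamma_j$ and $1/\gamma_j$ in arms 3 and 4. The product $z_3z_4=1$ is
preserved, and by~\eqref{S} this stage is reflectionless from both sides, with
transmission amplitude
\begin{equation}\label{b}
b_j=\frac{\gamma_j-\xi}{\gamma_j+\xi}.
\end{equation}
Join the output of each stage to the input of the next. The amplitudes multiply,
and $|b_j|=1$ for imaginary $\xi$.
\end{pf}

For $M=1$ and $\gamma_1=1$ the vertex and line 3 are exactly those
of~\cite{TC12}, and $\P$ is four times larger at every energy. For a constant
momentum distribution $\rho$, the passband now carries the flux $\rho U/2$
instead of $\rho U/8$. Moreover, the cutoff can be sharpened without any loss.
If $\{\gamma_j\}$ is the dyadic list for $[\sqrt\delta,1]$, then
$\P\le25^{-\nu}$ for all $k^2\ge U/(1-\delta)$.

The potentials can also be built from fixed profiles. Take $W=\sqrt U g(x)$,
where $g$ is smooth, $g(0)=0$ and $g=1$ outside a bounded interval. The
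potentials are then $Ug^2\pm\sqrt Ug'$, and the same calculation gives
$z_3z_4=1$. Hence $\P=|r_3|^2$, which equals $1$ below the threshold and is
smaller than $1$ above it.

Constant potentials suffice if the vertex is matched to $U$. Put $U$ on lines 3
and 4, and impose the self-adjoint conditions
\begin{equation}\label{match}
\psi_3=\psi_1,\quad\psi_4=\psi_2,\quad
\psi_1'+\psi_3'=\sigma\psi_2,\quad\psi_2'+\psi_4'=\sigma\psi_1
\qquad\text{at }x=0,
\end{equation}
with $\sigma>0$. The even and odd combinations see the impedances
$\i k/(\i q\mp\sigma)$, whose product is $k^2/(k^2-U+\sigma^2)$. For
$U=\sigma^2$ we obtain $\P=|(\i k-\i q+\sigma)/(\i k+\i q-\sigma)|^2$, that is,
$\P=1$ for $k\le\sqrt U$ and $\P=w$ for $k>\sqrt U$. This coupling has rank two.
The maximum found in~\cite{Tu17} must therefore be understood as referring to
couplings whose passband stays flat when $U$ is varied.

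\medskip

We now show that, in this sense, the bound holds in general. By a
\emph{constant-potential filter} we mean a graph with finitely many edges whose
half-lines are the input, the output, any number of drains, and $N$
\emph{controlling lines} with a common constant potential $U$. The finite edges
may carry bounded real potentials, and the vertex couplings are arbitrary
self-adjoint ones~\cite{KS99}. Magnetic fields are allowed, since they can be
absorbed into the couplings. Only $U$ is adjustable.

Let $S(k)$ be the scattering matrix of such a graph at $U=0$, and let the index
$c$ denote the block of controlling lines. The amplitudes solve a finite linear
system with coefficients entire in $k$, and the system is regular when
$\mathrm{Im}\,k>0$ and $k^2$ is not real. So $S$ is meromorphic. By Green's
identity it is unitary for real $k$ and Hermitian for imaginary $k$.
Consequently $S$ is holomorphic at $k=0$, and
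\begin{equation}\label{sym}
S(-\bar k)=S(k)^* .
\end{equation}
Switching on $U$ returns each wave that enters a controlling line with the
factor $w$. The transmission amplitude is thus
\begin{equation}\label{f}
f(k,u)=S_{21}+S_{2c}\,(u-C)^{-1}S_{c1},\qquad C=S_{cc},\quad u=1/w .
\end{equation}
For real $k$, eigenvectors of $C$ with unimodular eigenvalues are decoupled from
the other half-lines by unitarity, and drop out of~\eqref{f}.

\begin{theorem}\label{t2}
Consider a constant-potential filter with $N$ controlling lines, such that
$\P(k;U)$ depends on $U$ for at least one $k$. Suppose that $\P(\,\cdot\,;U)$ is
constant on $(0,\sqrt U)$ for $3N+1$ different values $U>0$. Then these
constants are all equal, and their value is at most $1/4$.
\end{theorem}

\begin{pf}
The matrix $C(k)$ is holomorphic at $0$ and Hermitian on the imaginary axis. By
Rellich's theorem~\cite[Theorem II.6.1]{Ka76}, near $k=0$ we have
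$C=\sum_j\lambda_j\Pi_j$ with at most $N$ distinct holomorphic eigenvalues
$\lambda_j(k)$ and holomorphic eigenprojections $\Pi_j(k)$. For imaginary $k$
the $\lambda_j$ are real and the $\Pi_j$ are orthogonal. Hence
$\Pi_j(-\bar k)=\Pi_j(k)^*$ and $\|\Pi_j(k)\|=1+O(k)$. Formula~\eqref{f} becomes
\begin{equation}\label{pf}
f(k,u)=S_{21}+\sum_j\frac{D_j}{u-\lambda_j},\qquad D_j=S_{2c}\Pi_jS_{c1}.
\end{equation}
If all $D_j$ vanished identically, so would all the meromorphic functions
$S_{2c}C^lS_{c1}$, $l\ge0$, and $f$ would not depend on $u$ for any $k$. So some
$D_j$ is nonzero for all small $k>0$. From now on $k$ is small and positive.

\emph{The residues are small.} Fix $j$ and define the row vectors
$X_1=S_{1c}\Pi_j$ and $X_2=S_{2c}\Pi_j$. Applying the unitary matrix $S$ to the
incoming vector $\Pi_jv$ gives
\[
|X_1v|^2+|X_2v|^2\le(1-|\lambda_j|^2)\|\Pi_jv\|^2\le\mu\|v\|^2,
\qquad\mu=(1-|\lambda_j|^2)\|\Pi_j\|^2 .
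\]
The $2\times2$ Gram matrix of $X_1,X_2$ therefore lies between $0$ and $\mu I$.
It follows that $|X_2X_1^*|\le\mu/2$ and $\|X_1\|\,\|X_2\|\le\mu$.
By~\eqref{sym}, $D_j(k)=X_2(k)X_1(-k)^*$. The leading Taylor term of $X_1$ is
even or odd, so $X_1(-k)=\pm X_1(k)+O(k)\|X_1(k)\|$. We obtain
\begin{equation}\label{up}
|D_j|\le\left(\tfrac12+O(k)\right)(1-|\lambda_j|^2).
\end{equation}
In particular, the poles of~\eqref{pf} lie in $|u|<1$.

\emph{The height does not depend on $U$.} For fixed $U>0$ we have
$u=-1+2\i k/\sqrt U+O(k^2)$. If $\lambda_j(0)\ne-1$, the $j$-th term
of~\eqref{pf} has a limit as $k\to0$ that is independent of $U$. If
$\lambda_j(0)=-1$, then $\lambda_j=-1+\i a_jk+O(k^2)$ with $a_j$ real. In this
case $D_j=O(k^2)$ by~\eqref{up}, and the term tends to zero unless
$a_j=2/\sqrt U$. Thus $\lim_{k\to0}|f|$ has the same value $h$ for all $U$, with
at most $N$ exceptions.

At least $2N+1$ of the flat passbands then have height $h^2$. For each small
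$k$, this gives $|f|=h$ at $2N+1$ points of the circle $|u|=1$. After clearing
the denominator, $|f|^2-h^2$ is a trigonometric polynomial of degree at most
$N$. Hence $|f|=h$ on the whole circle, and the remaining passbands have height
$h^2$ as well.

\emph{The residues are large.} The rational function $f(k,\cdot)$ has a pole, so
$h>0$, and $f(k,u)\overline{f(k,1/\bar u)}=h^2$. Its zeros are thus the
reflections of its poles in the unit circle. This means that $f=h/B$, where $B$
is a finite Blaschke product whose zeros are the $\lambda_j$ with $D_j\ne0$. At
such a zero the Schwarz--Pick inequality gives
\begin{equation}\label{low}
|D_j|=\frac h{|B'(\lambda_j)|}\ge h\,(1-|\lambda_j|^2).
\end{equation}
Comparing~\eqref{up} with~\eqref{low} and letting $k\to0$, we get $h\le1/2$.
\end{pf}

The sluice-gate attains this bound, so it is optimal among all
constant-potential filters with an exactly flat tunable passband. No assumption
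on the rank of the coupling or on the high-energy limit was needed.

\medskip

Our second device shows that the bound disappears once an arbitrarily small
ripple is tolerated.

\begin{theorem}\label{t3}
Let $0<U_-\le U_+$ and $0<\varepsilon,\delta\le1/4$. There is a
constant-potential filter on a star graph with two drains, finitely many stubs
and
\begin{equation}\label{N}
N=2\left\lceil\log_{25}\frac4\varepsilon\right\rceil
\left(1+\left\lceil\frac12\log_2\frac1\delta\right\rceil\right)
\end{equation}
controlling lines such that, for every $U\in[U_-,U_+]$,
\begin{equation}\label{spec}
\P(k;U)\ge1-\varepsilon\ \text{ for }0<k^2\le U,\qquad
\P(k;U)\le\varepsilon\ \text{ for }k^2\ge\frac U{1-\delta},
\end{equation}
and $\P(k;U)\to0$ as $k\to\infty$. Conversely, if $U_+\ge4U_-$, every
constant-potential filter satisfying~\eqref{spec} has
\begin{equation}\label{Nlow}
N\ge\frac1{3\pi^2}\,\ln\frac{1-\varepsilon}\varepsilon\,\ln\frac1{2\delta}.
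\end{equation}
\end{theorem}

Both arms of each hybrid will now end in ordinary controlling lines, and the
relation $r_4\approx-r_3$ will be produced by fixed phase shifters. Here we
borrow two classical ideas: networks of lines of equal length~\cite{Ri48}, and
pairs of all-pass chains with a prescribed phase difference~\cite{Da50}. Put
\[
a(s)=\frac{1+\i s}{1-\i s},\qquad s=\beta\tan kL .
\]
For $t>0$, attach a Neumann stub and a Dirichlet stub to a hybrid, with
transformers chosen so that $z_3=\i t/s$ and $z_4=-\i s/t$. By~\eqref{S} this
\emph{all-pass section} is reflectionless, with transmission amplitude $a(s/t)$.
Placed in front of an arm, it multiplies the reflection amplitude by $a(s/t)^2$.

\begin{lemma}\label{l1}
For $\beta\ge1$ and $0<\eta\le1/2$ there are positive numbers $t_l,t_l'$,
$1\le l\le m$, with $m=O(\ln(1/\eta)\ln(2\beta))$, such that
$A_3=\prod_la(s/t_l)$ and $A_4=\prod_la(s/t'_l)$ satisfy
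\begin{equation}\label{ph}
|A_3^2-a(s)A_4^2|\le\eta\qquad\text{for }0\le s\le\beta .
\end{equation}
\end{lemma}

\begin{pf}
Take the dyadic list for $[1,2\beta]$, with $\nu$ the least even integer such
that $5^{-\nu}\le\eta/4$. Call its length $2m$, and write
\[
p(x)=\prod_j(x+x_j)=p_0(x^2)+x\,p_1(x^2).
\]
Put $x=\sqrt{1+s^2}\in[1,2\beta]$. By~\eqref{dy}, the ratio
$\theta=p(-x)/p(x)$ obeys $|\theta|\le\eta/4$. Define
\[
Q=p_0(x^2)+(1-\i s)\,p_1(x^2),\qquad F=(1+\i s)Q^2 .
\]
Since $(1+\i s)(1-\i s)=x^2$, we have
\[
\mathrm{Re}\,F=p_0^2+x^2p_1^2+2x^2p_0p_1\ge\tfrac12x\,p(x)^2(1-\theta^2),
\qquad
|\mathrm{Im}\,F|=s\,|p_0^2-x^2p_1^2|\le x\,p(x)^2|\theta| .
\]
Hence $|\arg F|\le2\arctan|\theta|$, and
\begin{equation}\label{Q}
\left|a(s)\,(Q/\bar Q)^2-1\right|=\left|F/\bar F-1\right|\le4|\theta|\le\eta .
\end{equation}

It remains to factor $Q$. In the variable $t=\i s$ it is the real polynomial
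$p_0(1-t^2)+(1-t)p_1(1-t^2)$, with leading term $(-1)^mt^{2m}$. As $v$ runs from
$0$ to $\infty$, the argument of $p(\i v)=p_0(-v^2)+\i v\,p_1(-v^2)$ increases
from $0$ to $m\pi$. It equals $l\pi$ at points $v_1<\dots<v_{m-1}$, where $p_1$
vanishes and $p_0$ has the sign $(-1)^l$. So $Q$ has the sign $(-1)^l$ at
$t=\pm\sqrt{1+v_l^2}$. It equals $p(1)>0$ at $t=0$ and has the sign $(-1)^m$ at
$t=\pm\infty$. Therefore $Q$ has $m$ positive roots $t_l$ and $m$ negative roots
$-t_l'$, and
\[
Q=p(1)\prod_l(1-\i s/t_l)(1+\i s/t_l') .
\]
Thus $Q/\bar Q=A_4/A_3$, and~\eqref{Q} is~\eqref{ph}.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{t3}]
Let $\gamma_1,\dots,\gamma_M\le1$ be the dyadic list for $[\sqrt\delta,1]$ with
$\nu=\lceil\log_{25}(4/\varepsilon)\rceil$, so that $2M$ is the
number~\eqref{N}. Fix
\begin{equation}\label{par}
\eta=\frac\varepsilon{8M},\quad
\alpha=\frac{\sqrt{U_+}}{\eta^2},\quad
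K=\frac\alpha{\sqrt\varepsilon},\quad
L=\frac\pi{4K},\quad
\beta=\frac{4K}{\eta\sqrt{U_-}} .
\end{equation}
For $0<k\le K$ we then have $\beta kL\le s\le\beta$. The filter is a chain of
hybrids: one entrance stage followed by $M$ tunable stages.

\emph{The tunable stages.} In stage $j$ each arm contains a controlling line
behind a transformer $\gamma_j$. This element has impedance $z=\gamma_j/\xi$ and
reflection amplitude $b_j$ given by~\eqref{b}. In arm 3 it is preceded by the
all-pass chain $A_3$ of Lemma~\ref{l1}. In arm 4 it is put in series with a
Neumann stub, transformed to the impedance $y=\i/s$, and the pair is preceded by
the chain $A_4$. Thus
\[
r_3=A_3^2\,b_j,\qquad r_4=A_4^2\,b_j',\qquad b_j'=\frac{y+z-1}{y+z+1}.
\]
Since $a(s)=(y-1)/(y+1)$, direct calculation gives
\[
b_j'+a(s)b_j=\frac{2yz(y+z)}{(y+z+1)(y+1)(z+1)} .
\]
Here $\mathrm{Re}\,y=0$ and $\mathrm{Re}\,z\ge0$, so the modulus is at most
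$2|y|\min(1,|z|)$. Furthermore, $\min(1,|z|)\le k\sqrt{2/U_-}$. This follows
from $|q|^2\ge U/2$ if $k^2\le U/2$, and is trivial otherwise. For $0<k\le K$ we
get
\[
|b_j'+a(s)b_j|\le\frac{2\sqrt2}{\beta L\sqrt{U_-}}=\frac{2\sqrt2}\pi\,\eta<\eta .
\]
Now $r_3+r_4=b_j(A_3^2-aA_4^2)+A_4^2(b_j'+ab_j)$. By~\eqref{S} and~\eqref{ph},
the reflection amplitude $\rho_j$ and the transmission amplitude
$\tau_j=r_3-\rho_j$ of the stage satisfy
\begin{equation}\label{st}
|\rho_j|\le\eta,\qquad\bigl||\tau_j|-|b_j|\bigr|\le\eta
\qquad\text{for }0<k\le K .
\end{equation}

\emph{The entrance stage.} Its purpose is to block $k>K$. Each arm is a drain
behind a transformer $G=1/\eta-1$. The drain in arm 3 carries a
$\delta$-potential of strength $\alpha$ at its origin. This replaces its
$\psi'(0)$ by $\psi'(0)-\alpha\psi(0)$ in the FT conditions, which keeps the
vertex self-adjoint. Then $z_3=G/(1+\i\alpha/k)$ and $z_4=G$. By~\eqref{S}, the
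transmission amplitude $T_0$ and the reflection amplitude $R_0$ obey
\begin{equation}\label{ent}
T_0=-(1-\eta)\frac{\i\eta\alpha/k}{1+\i\eta\alpha/k},\qquad
|R_0|\le\frac{1+r_4}2=1-\eta .
\end{equation}
The rest of the chain has amplitudes of modulus at most one. Summing the
multiple reflections, we find $\sqrt\P\le|T_0|/(1-|R_0|)\le\alpha/k$ for all
$k>0$. So $\P\le\varepsilon$ for $k\ge K$, and $\P\to0$ at infinity. For
$k\le\sqrt{U_+}$ we have $\eta\alpha/k\ge1/\eta$, and~\eqref{ent} gives
$|T_0|\ge(1-\eta)^2$.

\emph{The whole chain.} Let $k\le K$. Denote by $T_j$ the transmission amplitude
of the stages $0,\dots,j$, and by $R_j$ their reflection amplitude from the
output side. Then $|R_j|\le1$ and $T_j=T_{j-1}\tau_j/(1-R_{j-1}\rho_j)$. In the
passband $|b_j|=1$, and~\eqref{st} yields
\[
|T_M|\ge(1-\eta)^2\left(\frac{1-\eta}{1+\eta}\right)^M
\ge1-2(M+1)\eta\ge1-\frac\varepsilon2 .
\]
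If $k^2\ge U/(1-\delta)$, then $\xi\in[\sqrt\delta,1]$, and
$\prod_j|b_j|\le\sqrt\varepsilon/2$ by~\eqref{dy}. Using $|b_j|\le1$ and
$M\eta=\varepsilon/8$, we obtain
\[
|T_M|\le\frac{\prod_j|b_j|+(1+\eta)^M-1}{(1-\eta)^M}
\le\frac87\left(\frac{\sqrt\varepsilon}2+\frac\varepsilon4\right)
<\sqrt\varepsilon .
\]
This proves~\eqref{spec}.

\emph{The lower bound.} We use a length--area argument, as in the theory of
Zolotarev's problem~\cite{Go69}. Fix $k^2=2U_-$. By~\eqref{f}, $f$ is a rational
function of $\xi$ of degree at most $N$. For $\sqrt\delta\le r\le1/\sqrt2$, the
points $\xi=r$ and $\xi=\i r$ correspond to potentials $U=k^2(1\mp r^2)$ in
$[U_-,4U_-]$. So~\eqref{spec} gives $|f|^2\le\varepsilon$ at $\xi=r$ and
$|f|^2\ge1-\varepsilon$ at $\xi=\i r$.

Let $\varphi$ be $\ln|f|$ truncated to the interval
$[\frac12\ln\varepsilon,\frac12\ln(1-\varepsilon)]$, and let $H$ be the length
of this interval. On the circle $|\xi|=r$, the function $\varphi$ changes by $H$
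along an arc of angle $\pi/2$, and again along the complementary arc. The
Cauchy--Schwarz inequality gives
\[
\iint|\nabla\varphi|^2\ge H^2\left(\frac2\pi+\frac2{3\pi}\right)
\int_{\sqrt\delta}^{1/\sqrt2}\frac{dr}r=\frac{4H^2}{3\pi}\ln\frac1{2\delta}.
\]
The left side is the integral of $|\partial_\xi f/f|^2$ over the set where
$\varepsilon<|f|^2<1-\varepsilon$. Since $f$ takes each value at most $N$ times,
this integral is at most $2\pi NH$. Inequality~\eqref{Nlow} follows.
\end{pf}

The optimal number of controlling lines is thus of the order
$\ln(1/\varepsilon)\ln(1/\delta)$, whatever the width of the tuning range beyond
a factor of four. The construction uses $M(4m+1)$ stubs, all of the same length.
By~\eqref{par} and Lemma~\ref{l1}, this number is
\[
O\!\left(N\ln\frac N\varepsilon\,\ln\frac{NU_+}{\varepsilon U_-}\right),
\]
so widening the tuning range costs only a logarithmic factor. We do not claim
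that the number of stubs, or the constants in~\eqref{N} and~\eqref{Nlow}, are
optimal.

\smallskip

Like the devices of~\cite{TC12}, ours rely on nonstandard vertex couplings.
Every self-adjoint coupling is a limit of small graphs with $\delta$-couplings
and vector potentials~\cite{CET10}, so both designs can be approximated with
standard components. The theorems above concern the ideal couplings, and we have
not estimated the error of that further approximation.

\end{document}
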